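\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Nor}{\mathcal N}
\newcommand{\p}{\mathfrak p}
\newcommand{\II}{\operatorname{II}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{The Generality of Austere Submanifolds in Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
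\maketitle

\begin{abstract}
A submanifold of $\R^N$ is austere if each of its shape operators has spectrum symmetric about zero, or equivalently if its conormal bundle is special Lagrangian. Bryant classified austere $3$-folds in 1991. We classify austere $4$-folds up to finitely many constants: outside finitely many finite-dimensional families, every austere $4$-fold in $\R^N$ is K\"ahler or has Gauss map of rank at most two. This follows from a theorem valid in all dimensions and codimensions. A family of austere submanifolds with Gauss map of rank $r$ depends on functions of at most $r/2$ variables. Apart from submanifolds that are K\"ahler transverse to their relative nullity, and products of these with a factor of rank three, the bound drops to $\max\{0,\lfloor r/2\rfloor-2\}$. Both bounds are sharp.
\end{abstract}

\section{Introduction}

A submanifold $M^n\subset\R^N$ is \emph{austere} if the eigenvalues of every shape operator are symmetric about zero. Harvey--Lawson~\cite{HL} proved that this is exactly the condition for the conormal bundle of $M$ to be special Lagrangian in $\C^N$. For surfaces it is minimality. For $n\ge3$ it is an overdetermined system of nonlinear PDE, and the basic problem is to find out how many solutions it has.

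Bryant~\cite{Br} solved this problem for $n=3$, and listed the possible second fundamental forms for $n=4$, which fall into three types A, B and C. Borisenko~\cite{Bo} and Karigiannis--Leung~\cite{KL} generalized the conormal construction by adding a closed $1$-form. The resulting \emph{twisted-austere} $3$-folds are the subject of Ivey--Karigiannis~\cite{IK}, whose analysis uses Bryant's classification. In dimension four, even the untwisted problem has remained open; see the survey~\cite{GZ}.

Two classes of austere $4$-folds are known to depend on arbitrary functions. One consists of the minimal K\"ahler submanifolds, which have a Weierstrass representation~\cite{APS,DG2,DR}. The other consists of the minimal submanifolds with Gauss map of rank two, which were described by Dajczer--Florit~\cite{DF}. In higher dimensions Dajczer--Vlachos~\cite{DV} found non-K\"ahler families of rank four that depend on holomorphic functions.

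The closest earlier work is that of Ionel--Ivey~\cite{II1}. They showed that type A implies K\"ahler under a nondegeneracy hypothesis on the second fundamental form, and that maximal type B does not occur. By studying the characteristic variety, they also showed that maximal type C gives only a finite-dimensional family. In~\cite{II2} they treated $4$-folds ruled by planes. These results leave open the general case of low codimension, and in particular that of hypersurfaces in $\R^5$.

We prove that the two known classes are the \emph{only} ones in dimension four that involve arbitrary functions. All other austere $4$-folds in $\R^N$ belong to finitely many finite-dimensional families. We do not list these remaining families.

The proof works in all dimensions and does not use Bryant's types. Instead of prolonging the equations, we pass to the generic member of an arbitrary family. Every identity that holds on the family can then be linearized, including identities that are not known explicitly. In particular we may linearize the integrability of the characteristics, and this supplies the equations that decide the problem. The tools are standard: K\"ahler differentials of differential fields~\cite{Jo,Ko}, integrability of characteristics~\cite{Ga,GQS}, and algebraic microlocalization~\cite{AVV,vdE}.

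\medskip
\textbf{Plan of the paper and summary of results.}
Section~\ref{sec:prelim} defines the \emph{generality} of a family, which is the number of variables in the arbitrary functions on which it depends. It also introduces submanifolds of \emph{complex type}, a class containing the K\"ahler and the rank two examples. Section~\ref{sec:char} shows that the characteristic variety of an infinite-dimensional family determines an integrable isotropic subbundle of the complexified tangent bundle.

Section~\ref{sec:small} contains the main argument. Its result is Theorem~\ref{thm:main}: if a family has generality $d\ge1$ and rank at most $2d+3$, then it has members that are of complex type or split as products. The examples in Section~\ref{sec:examples} show that this fails in rank $2d+4$.

Section~\ref{sec:class} states the classification results. Theorem~\ref{thm:general} gives the sharp bounds on generality in all dimensions, and Theorem~\ref{thm:four} treats dimension four. In spheres the K\"ahler alternative disappears (Corollary~\ref{cor:sphere}). Theorem~\ref{thm:fol} shows that in every dimension, all austere submanifolds outside finitely many finite-dimensional families carry a transversely holomorphic foliation. An appendix collects the algebra we use.

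\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and define generality and complex type. All statements are local. Submanifolds are connected and, being minimal, real analytic.

We write $\II$ for the second fundamental form, $A_\nu$ for the shape operators, $\Nor$ for the normal bundle, and $\Delta=\bigcap_\nu\ker A_\nu$ for the relative nullity. The \emph{rank} of $M$ is the generic rank of its Gauss map, that is, of $\Delta^\perp$. We work on the open set where it is attained. Inner products are extended complex \emph{bilinearly}, and both $\perp$ and the word ``isotropic'' refer to this extension.

If $X,Y$ are vector fields with $\II(X,Y)=0$, then
\begin{equation}\label{eq:cod}
\ip{(\nabla_Z\II)(X,Y)}{\nu}=-\ip{\nabla_ZX}{A_\nu Y}-\ip{A_\nu X}{\nabla_ZY}.
\end{equation}
The Codazzi equation says that the left side is symmetric in $X,Y,Z$.

Locally $M$ is a graph $x\mapsto(x,u(x))$ over one of the finitely many coordinate $n$-planes, so it suffices to consider graphs over one of them.

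\begin{Definition}
A \emph{family} is any set $\F$ of austere graphs of dimension $n$ in $\R^N$. Let $h(\ell)$ be the dimension of the Zariski closure of the set of all $\ell$-jets of its members. For large $\ell$ this is a polynomial in $\ell$ (see Appendix~\ref{app:lin}). Its degree is the \emph{generality} $d(\F)$.
\end{Definition}

A function of $d$ variables has $\binom{\ell+d}{d}$ Taylor coefficients of order at most $\ell$. So generality $d\ge 1$ means, in Cartan's language, that $\F$ depends on functions of $d$ variables. Generality zero means that $\F$ is covered by finitely many finite-dimensional families, in the precise sense of Lemma~\ref{lem:finite}.

\begin{Definition}
A submanifold is of \emph{complex type} if $\Delta^\perp$ has an orthogonal complex structure that anticommutes with all shape operators and is parallel for the connection induced on $\Delta^\perp$.
\end{Definition}

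In terms of the $\mathrm i$-eigenbundle $\tau$, the conditions are that $\II(\tau,\bar\tau)=0$ and that $\ip{\nabla_ZX}{X'}=0$ for all $X,X'\in\tau$ and all $Z$. Such a submanifold is austere. Every minimal submanifold of rank at most two is of complex type. If $\Delta=0$, a submanifold of complex type is K\"ahler.

\begin{Proposition}\label{prop:ctype}
Let $M$ be of complex type. Then $\nabla_XX'\in\tau$ for all $X,X'\in\tau$. If $M$ is a hypersurface, its rank is at most two.
\end{Proposition}
\begin{proof}
Let $X\in\tau$, $Y\in\bar\tau$ and $v\in\Delta$. By~\eqref{eq:cod} we have $(\nabla_v\II)(X,Y)=0$, so $\II(X,\nabla_Yv)=0$ by Codazzi. Thus $\nabla_Yv$ has no component in $\tau$. Conjugating gives $\ip{\nabla_XX'}{v}=0$, which proves the first claim.

It follows that $\ip{R(X,X')X}{X'}=0$. The Gauss equation then reads
\[
\ip{\II(X,X)}{\II(X',X')}=\ip{\II(X,X')}{\II(X,X')}.
\]
For a hypersurface, this says that the nondegenerate form $\II|_\tau$ has rank at most one.
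\end{proof}

\begin{Remark}
Submanifolds of complex type are governed by equations of Cauchy--Riemann type. By the proposition, the local leaf space of $\Delta$ is a complex manifold, and $\Delta$, $\tau$, $\Nor$ descend to it as subbundles of the trivial bundle. Then $M$ is open in a union of affine spaces $\gamma(z)+\Delta_z$, where
\[
\partial\gamma\in\Delta+\tau,\qquad \partial\Delta\subset\Delta+\tau,\qquad
\partial\tau\subset\tau+\Nor,\qquad \partial\Nor\subset\Nor+\bar\tau .
\]
Conversely, these equations force $A_\nu\tau\subset\bar\tau$, and hence austerity, wherever the union is immersed with normal bundle $\Nor$.
\end{Remark}

\section{The characteristic variety}\label{sec:char}

In this section and the next, $\F$ is a family of generality $d\ge1$ that is \emph{irreducible}, meaning that the differential polynomials vanishing on it form a prime ideal. We first set up the calculus of variations on its generic member. The facts quoted here are explained in the appendix.

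Let $K$ be the real closed differential field attached to $\F$ in Lemma~\ref{lem:transfer}, and let $K_c=K(\mathrm i)$. Let $T$ be the $K$-span of the derivations $\partial/\partial x^i$, and let $T_c=T\otimes K_c$. The position vector $\mathbf x=(x,u)$ lies in $K^N$. The usual formulas define the metric, the normal space $\Nor$, the connections and $\II$ over $K$. The austere condition and the Codazzi equation hold, and so does the spectral theorem. We write $r=\dim\Delta^\perp$, computed over $K$. By Lemma~\ref{lem:transfer}, any structure that we find over $K$ is realized on an open subset of some member of $\F$.

Let $\Omega$ be the module of K\"ahler differentials of $K_c$ over $\C(x)$. It is a module over the ring $D$ of linear differential operators with coefficients in $K_c$. The universal derivation commutes with the $\partial/\partial x^i$ and acts on tensors componentwise. We subtract from it the Lie derivative along the tangential part of the variation of $\mathbf x$, and call the result $\delta$. Thus $\delta$ is a derivation on tensors that commutes with contractions and with the exterior derivative, and
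\[
\psi=\delta\mathbf x\in\Nor\otimes\Omega
\]
is the universal normal variation. The components of $\psi$ generate $\Omega$ over $D$. We filter $\Omega$ by giving them order zero.

The support of $\gr\Omega$ over $\gr D=\operatorname{Sym}(T_c)$ is the characteristic variety, and it has dimension $d$. Fix a component of dimension $d$, with prime ideal $\p$. Let $L$ be its function field and $\xi\in T_c^*\otimes L$ its generic point. We regard $\xi$ as a vector by means of the metric. A vector $X\in T_c$, viewed as a linear element of $\operatorname{Sym}(T_c)$, lies in $\p$ if and only if $\xi(X)=0$.

We map $\Omega$ into its microlocalization $\M=\bigcup_s\M_s$ at $\p$, and write $\sigma_s\colon\M_s\to\M_s/\M_{s-1}$ for the symbol maps. The property we need is
\begin{equation}\label{eq:inj}
\text{if $\xi(X)\ne0$, then multiplication by $X$ is injective on $\gr\M$.}
\end{equation}
\emph{The symbol $\equiv$ denotes congruence modulo $\M_0$.}

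The vector space $\gr\M\otimes L$ is nonzero, and it is spanned by the symbols of the components of $\psi$. Fix a nonzero linear functional on it. For $f\in\M_s$, let $[f]_s\in L$ be its value on $\sigma_s(f)$. For a normal vector $\nu$, put
\[
\psi_\nu(Y)=\ip{\nabla^\perp_Y\psi}{\nu},\qquad
\psi_\nu(X,Y)=\ip{\nabla^2\psi(X,Y)}{\nu},\qquad
c_\nu=[\ip{\psi}{\nu}]_0 .
\]
Then $\sigma_2\psi_\nu(X,Y)=X\,\sigma_1\psi_\nu(Y)$ and $[\psi_\nu(Y)]_1=c_\nu\,\xi(Y)$. The standard formulas for a normal variation give
\begin{align}
\delta\ip XY&\equiv\ip{\delta X}{Y}+\ip{X}{\delta Y},\label{eq:varg}\\
\ip{\delta(\II(X,Y))}{\nu}&\equiv\psi_\nu(X,Y)+\ip{\delta X}{A_\nu Y}+\ip{A_\nu X}{\delta Y}.\label{eq:varII}
\end{align}

Call $\nu$ \emph{admissible} if it is the normal component of a constant vector and $c_\nu\ne0$. Admissible vectors are Zariski dense in $\Nor$, and for them $\delta\nu$ has order at most one.

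Finally, let $W\subset T_c$ be the smallest subspace with $\xi\in W\otimes L$, and let $k=\dim W$. Then $d\le k$, with equality if and only if $\xi$ is the generic point of $W$.

\begin{Theorem}\label{thm:char}
The subspaces $W^\perp$ and $\bar W^\perp$ are closed under Lie brackets. For each admissible $\nu$, the space $P_\nu=\sum_iA_\nu^{2i}W$ is isotropic. It has a basis $\bar E_1,\dots,\bar E_s$ such that
\[
\ip{E_j}{\bar E_l}=\delta_{jl},\qquad A_\nu E_j=a_j\bar E_j,\qquad \xi(E_j)\ne0,
\]
where the $a_j$ are distinct positive eigenvalues of $A_\nu$. In particular $W$ is isotropic, $\II(W,\bar W)=0$, and $d\le k\le r/2$.
\end{Theorem}
\begin{proof}
The space $W^\perp$ consists of the linear elements of $\p$. By Gabber's theorem $\p$ is closed under Poisson brackets, and on linear elements these are Lie brackets. This proves the first claim for $W^\perp$, and conjugation gives it for $\bar W^\perp$.

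Let $v,w$ be eigenvectors of $A_\nu$ with the same eigenvalue $\lambda$. Vary the equation $A_\nu v=\lambda v$ and pair with $w$. This gives $\delta\lambda\,\ip vw=\psi_\nu(v,w)$ modulo $\M_1$. Hence $\delta\lambda\in\M_2$ and
\begin{equation}\label{eq:eig}
[\delta\lambda]_2\,\ip vw=c_\nu\,\xi(v)\xi(w).
\end{equation}
It follows that $\xi$ vanishes on $\ker A_\nu$ and on every eigenspace of dimension at least two.

Now let $\pm\lambda$ be a pair of simple nonzero eigenvalues, with unit eigenvectors $v_\pm$. Since $\delta\lambda+\delta(-\lambda)=0$, equation~\eqref{eq:eig} gives $\xi(v_+)^2+\xi(v_-)^2=0$. For each pair on which $\xi$ is nonzero, choose the sign in $E=(v_+\pm\mathrm iv_-)/\sqrt2$ so that $\xi(\bar E)=0$. This defines the $E_j$, and $\xi=\sum_j\xi(E_j)\bar E_j$ with all coefficients nonzero. Since the $a_j^2$ are distinct, the span of the $\bar E_j$ is the smallest $A_\nu^2$-invariant subspace containing $W$.

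We have $A_\nu W\subset\bar P_\nu\perp\bar W$ for a Zariski dense set of $\nu$, so $\II(W,\bar W)=0$. Also $2k\le2s\le r$.
\end{proof}

The space $\bar W$ may depend on derivatives of $u$ of very high order. The next lemma, which is the key step, shows that its variation nevertheless has order zero in $\M$.

\begin{Lemma}\label{lem:key}
If $X\in\bar W$ and $Z\in\bar W^\perp$, then $\ip{\delta X}{Z}\equiv0$.
\end{Lemma}
\begin{proof}
Choose a basis $X_1,\dots,X_k$ of $\bar W$ with $\xi(X_1)\ne0$, and put $\theta_a=\ip{X_a}{\cdot}$. Let $\Theta_a$ be the restriction of $\delta\theta_a$ to $\bar W^\perp$. Since $\Theta_a(Z)\equiv\ip{\delta X_a}{Z}$, it is enough to show that $\Theta_a\equiv0$.

By Theorem~\ref{thm:char} we have $d\theta_a=\sum_b\gamma_{ab}\wedge\theta_b$ for some $1$-forms $\gamma_{ab}$. Varying this and restricting to $\bar W^\perp$ gives
\[
Z\,\Theta_a(Z')-Z'\,\Theta_a(Z)=\Theta_a([Z,Z'])+\sum_b(\gamma_{ab}\wedge\Theta_b)(Z,Z').
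\]
Varying $\ip{X_a}{X_b}=0$ gives $\Theta_a(X_b)+\Theta_b(X_a)\equiv0$.

Suppose that all $\Theta_a$ take values in $\M_s$, where $s\ge1$, and put $t_a=\sigma_s\Theta_a$. Taking symbols in the two equations, we get
\[
X_1\,t_a(Z)=Z\,t_a(X_1),\qquad t_a(X_b)=-t_b(X_a).
\]
Thus $t_1(X_1)=0$, and $t_1=0$ by~\eqref{eq:inj}. Then $t_a(X_1)=0$ for all $a$, and $t_a=0$ by~\eqref{eq:inj} again. So we may replace $s$ by $s-1$, and the lemma follows by descending induction.
\end{proof}

We will extract information from the lemma by means of the following computation.

\begin{Lemma}\label{lem:sub}
Let $\nu$ be admissible and suppose that $\psi_\nu(Y)\equiv0$. Then $\xi(Y)=0$, and for every $X$ we have $\psi_\nu(X,Y)\in\M_1$ and
\[
[\psi_\nu(X,Y)]_1=\xi(X)\,[\psi_\nu(Y)]_0-c_\nu\,\xi(\nabla_XY).
\]
\end{Lemma}
\begin{proof}
We have $c_\nu\xi(Y)=[\psi_\nu(Y)]_1=0$. Now expand
\[
\psi_\nu(X,Y)=X\psi_\nu(Y)-\ip{\nabla^\perp_Y\psi}{\nabla^\perp_X\nu}-\psi_\nu(\nabla_XY).
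\]
The middle term contributes a multiple of $\xi(Y)$, which is zero.
\end{proof}

\section{Families of small rank}\label{sec:small}

In this section we determine the geometry of a family whose rank is close to the lower bound $2d$ of Theorem~\ref{thm:char}.

\begin{Theorem}\label{thm:main}
Let $\F$ be an irreducible family of generality $d\ge1$ whose members have rank at most $2d+3$. Then some member has a nonempty open subset that is either
\begin{enumerate}
\item[$(i)$] of complex type, or
\item[$(ii)$] the product of a submanifold of complex type and positive rank with an austere submanifold of rank three.
\end{enumerate}
\end{Theorem}

We divide the proof into four propositions, in all of which we work over $K$ under the hypotheses of the theorem.

\begin{Proposition}\label{prop:alg}
There is an isotropic subspace $P\supset W$, of dimension $m$ say, such that $A_\nu P\subset\bar P$ for all $\nu$ and $P_\nu=P$ for a Zariski dense set of admissible $\nu$. Write
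\[
T=H\oplus U\oplus\Delta
\]
orthogonally, where $H_c=P\oplus\bar P$. Then one of the following holds:
\begin{enumerate}
\item[$(a)$] $U=0$, and either $k=m$ or $k=d=m-1$;
\item[$(b)$] $\dim U\in\{2,3\}$ and $k=d=m$.
\end{enumerate}
\end{Proposition}
\begin{proof}
For admissible $\nu$ we have $P_\nu\perp\Delta$ and $d\le k\le\dim P_\nu\le d+1$.

Suppose first that $P_\nu=W$ for all admissible $\nu$, and take $P=W$. By density, $A_\nu P\subset\bar P$ for all $\nu$. The shape operators preserve $U$, and on $U$ they are traceless with no common kernel. Hence $\dim U\ne1$. Since $\dim U=r-2k\le 2(d-k)+3$, we are in case $(a)$ or $(b)$.

Otherwise $k=d$, and $\dim P_\nu=d+1$ for some $\nu$. The orthogonal complement $U_0$ of $W\oplus\bar W$ in $\Delta_c^\perp$ has dimension at most three. For $w\in W$ and admissible $\nu$, the vector $A_\nu w\in\bar P_\nu$ is isotropic and orthogonal to $\bar W$. By density this holds for all $\nu$. So $A_\nu w\in\bar W\oplus U_0$, and its component $b(\nu,w)\in U_0$ is isotropic. The bilinear map $b$ is nonzero, since $P_\nu\ne W$ for some $\nu$.

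Isotropic subspaces of $U_0$ have dimension at most one. So each of the linear maps $b(\nu,\cdot)$ and $b(\cdot,w)$ has rank at most one. If $b(\nu_0,w_0)\ne0$ spans the line $\Lambda$, then $b(\nu,w_0)$ spans $\Lambda$ for generic $\nu$, and therefore all values of $b$ lie in $\Lambda$. Put $\bar P=\bar W\oplus\Lambda$. For admissible $\nu$ with $b(\nu,\cdot)\ne0$ we have
\[
\bar P_\nu\supset\bar W+A_\nu W=\bar P,
\]
and equality holds by dimension. As before, $A_\nu P\subset\bar P$ for all $\nu$. Finally $\dim U\le1$, so $U=0$.
\end{proof}

We call an admissible $\nu$ \emph{good} if $P_\nu=P$. For good $\nu$ we write $A=A_\nu$. This operator is invertible on $H$, and $A^2$ has distinct eigenvalues on $P$. We also put $V=U\oplus\Delta$, so that
\[
\II(P,\bar P)=0,\qquad \II(H,V)=0.
\]

\subsection{The complex structure is parallel}

\begin{Proposition}\label{prop:H}
We have $\ip{\nabla_ZX}{X'}=0$ for all $X,X'\in\bar P$ and $Z\in H$.
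\end{Proposition}
\begin{proof}
Fix a good $\nu$. For $X_i\in\bar P$ and $Y,Y_i\in P$, define
\[
S(X_1,X_2;X_3)=\ip{[X_1,X_2]}{X_3},\qquad
\Gamma(Y,Y_1;Y_2)=\ip{\nabla_{A^{-1}Y_2}Y}{Y_1}.
\]
Since $P$ is isotropic, both are tensors, skew in their first two arguments. By~\eqref{eq:cod}, the Codazzi equation for the triple $A^{-1}Y_1$, $A^{-1}Y_2$, $Y$ is
\begin{equation}\label{eq:SG}
S(A^{-1}Y_1,A^{-1}Y_2;AY)=\Gamma(Y,Y_1;Y_2)-\Gamma(Y,Y_2;Y_1).
\end{equation}

It suffices to prove that $S=0$. Indeed, a $3$-tensor that is symmetric in one pair of arguments and skew in another pair must vanish. If $S=0$, this applies to $\ip{\nabla_{X_1}X_2}{X_3}$ and, by~\eqref{eq:SG}, to $\Gamma$. These two statements, the second after conjugation, give the proposition.

Because $\bar P\subset\bar W^\perp$ and $\bar W^\perp$ is involutive, $S(\cdot,\cdot;X)=0$ for $X\in\bar W$. So we are done if $k=m$. Assume that $k=d=m-1$. Choose a basis $E_j$ of $\bar P$ with $\ip{E_j}{\bar E_l}=\delta_{jl}$ and $E_1,\dots,E_{m-1}\in\bar W$. Then
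\[
S(X_1,X_2;X)=\omega(X_1,X_2)\ip{X}{\bar E_m}
\]
for a $2$-form $\omega$ on $\bar P$ that does not depend on $\nu$. Suppose that $\omega\ne0$.

\emph{Step one: a new identity.} Modulo $\M_0$, the expression $\ip{\delta X}{X'}$ is a skew bilinear form on $\bar P$. By Lemma~\ref{lem:key} its kernel contains the hyperplane $\bar W$, so it is zero. Also $\ip{Y}{\delta Y}\equiv0$ for $Y\in P$. Varying $\II(A^{-1}Y,Y)=0$ by~\eqref{eq:varII}, we therefore obtain
\begin{equation}\label{eq:new}
\psi_\nu(A^{-1}Y,Y)\equiv0\qquad\text{for all }Y\in P.
\end{equation}
Put $t(Y)=\sigma_1\psi_\nu(Y)$. The polarized symbol of~\eqref{eq:new} is
\[
(A^{-1}Y)\,t(Y')+(A^{-1}Y')\,t(Y)=0.
\]
Choose $Y'$ with $\xi(A^{-1}Y')\ne0$. By~\eqref{eq:inj} we get first $t(Y')=0$ and then $t=0$. Thus $\psi_\nu(Y)\equiv0$ on $P$, and $\beta(Y)=[\psi_\nu(Y)]_0/c_\nu$ is a linear form. Applying Lemma~\ref{lem:sub} to~\eqref{eq:new} gives
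\[
\xi(A^{-1}Y)\,\beta(Y)=\Gamma(Y,\xi;Y).
\]
We evaluate the right side by setting $Y_1=\xi$ and $Y_2=Y$ in~\eqref{eq:SG}. The result is an identity of quadratic polynomials in $Y\in P\otimes L$:
\begin{equation}\label{eq:factor}
\ip{A^{-1}\xi}{Y}\,\beta(Y)=\omega(A^{-1}\xi,A^{-1}Y)\,\ip{A\bar E_m}{Y}.
\end{equation}

\emph{Step two: reduction to $m=2$.} The nonzero linear form $\ip{A^{-1}\xi}{Y}$ divides one of the two factors on the right of~\eqref{eq:factor}. If it divided the second, then $A^2\bar E_m$ would be a multiple of $\xi$. This is impossible, because $\xi(E_m)=0$ while $\ip{A^2\bar E_m}{E_m}=|AE_m|^2>0$. Hence
\[
\omega(A^{-1}\xi,A^{-1}Y)=c\,\ip{A^{-1}\xi}{Y}
\]
for some $c\in L$.

Recall that $\xi$ is the generic point of $W$. If $c=0$, the kernel of $\omega$ contains the hyperplane $A^{-1}W$, so $\omega=0$. Thus $c\ne0$, and setting $Y=\xi$ gives $\ip{A^{-1}\xi}{\xi}=0$. So the hyperplane $W\subset P$ is isotropic for the nondegenerate form $\ip{A^{-1}\cdot}{\cdot}$. This forces $m=2$.

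Write $h_{jl}=\ip{AE_j}{E_l}$. The isotropy of $W$ says that $(h^{-1})_{11}=0$, that is, $h_{22}=0$. This holds for all good $\nu$, so $\II(E_2,E_2)=0$.

\emph{Step three: the case $m=2$.} Now $AE_2=h_{12}\bar E_1$. Since $\bar E_1$ and $E_2$ lie in the involutive space $W^\perp$, we have
\[
\ip{\nabla_{\bar E_1}E_2}{\bar E_1}=\ip{[\bar E_1,E_2]}{\bar E_1}=0.
\]
Hence~\eqref{eq:cod} gives
\begin{align*}
\ip{(\nabla_{\bar E_1}\II)(E_2,E_2)}{\nu}&=-2h_{12}\ip{\nabla_{\bar E_1}E_2}{\bar E_1}=0,\\
\ip{(\nabla_{E_2}\II)(E_2,\bar E_1)}{\nu}&=-\bar h_{11}\ip{\nabla_{E_2}E_2}{E_1}=-\bar h_{11}\,\omega(E_1,E_2).
\end{align*}
By Codazzi, $h_{11}=0$. But then $A^2=|h_{12}|^2I$ on $P$, whereas its eigenvalues are distinct. This contradiction shows that $\omega=0$.
\end{proof}

\begin{Proposition}\label{prop:V}
For $X,X'\in\bar P$ and $v\in V$ we have $\ip{\nabla_vX}{X'}=0$ and $\ip{\nabla_XX'}{v}=0$. Moreover, $\ip{\nabla_ZZ'}{v}=0$ for $Z,Z'\in H$ and $v\in U$.
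\end{Proposition}
\begin{proof}
Fix a good $\nu$, and let $v\in V$ satisfy $Av=\lambda v$. Take a basis $E_j$ of $\bar P$ with $\ip{E_j}{\bar E_l}=\delta_{jl}$ whose first $k$ members span $\bar W$. Define $m\times m$ matrices by
\[
h_{jl}=\ip{AE_j}{E_l},\quad \alpha_{jl}=\ip{\nabla_vE_j}{E_l},\quad
p_{jl}=\ip{\nabla_{E_l}E_j}{v},\quad q_{jl}=\ip{\nabla_{\bar E_l}E_j}{v}.
\]
Then $h$ is symmetric and invertible, and $\alpha$ is skew. By~\eqref{eq:cod}, the Codazzi equations for the triples $(v,E_j,\bar E_l)$ and $(v,E_j,E_l)$ say that
\begin{equation}\label{eq:mat}
\lambda q=\alpha\bar h+h(\bar p-\bar\alpha),\qquad h\bar q-\lambda p\ \text{ is symmetric}.
\end{equation}
Involutivity of $\bar W^\perp$ gives $\ip{[E_l,v]}{E_j}=0$ for $j\le k$. This says that the first $k$ rows of $p-\alpha$ vanish.

If $\lambda=0$, the first equation in~\eqref{eq:mat} shows that $\alpha$ has rank at most one. Being skew, it is zero, and then $p=0$.

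If $\lambda\ne0$, we are in case $(b)$, so $p=\alpha$ and $\lambda q=\alpha\bar h$. By~\eqref{eq:mat}, the skew matrix $h\bar\alpha h-\lambda^2\alpha$ is symmetric, hence zero. In the basis of Theorem~\ref{thm:char} this reads $\lambda^2\alpha_{jl}=a_ja_l\bar\alpha_{jl}$. Suppose that $\alpha_{jl}\ne0$ for some $j\neq l$. Then $\lambda^2=a_ja_l$, and we may vary this identity. By~\eqref{eq:eig} we have $[\delta\lambda]_2=0$ and $[\delta a_j]_2=\frac12c_\nu\xi(E_j)^2$. Therefore
\[
a_l\,\xi(E_j)^2+a_j\,\xi(E_l)^2=0.
\]
This is impossible, since $\xi$ is the generic point of $P$. So $\alpha=p=q=0$.

We have shown that $\alpha=p=0$ for all $v\in V$, and that $q=0$ for $v\in A_\nu V$. As $\nu$ ranges over the good vectors, the spaces $A_\nu V$ span $U$. This proves the last claim.
\end{proof}

In case $(a)$ we have $H=\Delta^\perp$, and Propositions~\ref{prop:H} and~\ref{prop:V} say that $\tau=\bar P$ defines a structure of complex type. By Lemma~\ref{lem:transfer}, alternative $(i)$ of Theorem~\ref{thm:main} holds.

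\subsection{The split case}

We now assume that we are in case $(b)$. Then $P=W$, and $V_c=W^\perp\cap\bar W^\perp$ is involutive. So for each $X\in H$ the formula $\ip{B_Xv}{w}=\ip{\nabla_vX}{w}$ defines a symmetric endomorphism $B_X$ of $V$.

\begin{Proposition}\label{prop:B}
We have $B_X=0$ for all $X\in H$.
\end{Proposition}
\begin{proof}
For any $\nu$ and $v,w\in V$, Codazzi and~\eqref{eq:cod} give
\begin{equation}\label{eq:B}
\ip{(\nabla_X\II)(v,w)}{\nu}=\ip{(B_{A_\nu X}-A_\nu B_X)w}{v}.
\end{equation}
The left side is symmetric in $v,w$. So $B_X$ commutes with every $A_\nu|_V$, and therefore preserves $\Delta$ and $U$. Taking $v,w\in\Delta$ and $\nu$ good shows that every $B_X$ vanishes on $\Delta$.

By~\eqref{eq:cod} and Proposition~\ref{prop:H}, the trace of $\nabla_X\II$ over $H$ is zero. By minimality, so is its trace over $V$. Hence
\begin{equation}\label{eq:trB}
\tr B_{A_\nu X}=\tr(A_\nu B_X).
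\end{equation}

\emph{Case one: $\dim U=3$.} If some $B_X$ is not scalar on $U$, then the shape operators preserve a line in $U$ and the plane orthogonal to it. They do not all vanish on the line, and they are all singular on $U$, being austere there. So they are all singular on the plane. The determinant on symmetric $2\times2$ matrices has signature $(1,2)$, so a linear space of singular ones has dimension at most one. Thus the shape operators have a common kernel in $U$, a contradiction. Hence each $B_X$ is scalar on $U$. The right side of~\eqref{eq:trB} then vanishes, and taking $\nu$ good gives $B_X=0$ for all $X$.

\emph{Case two: $\dim U=2$.} Choose a good $\nu$ with $A|_U\ne0$, and let $v_1,v_2\in U$ be orthonormal eigenvectors. Let $v$ be either of them, with eigenvalue $\lambda\ne0$, and let $E=E_1$ and $a=a_1$ be as in Theorem~\ref{thm:char}. By Lemma~\ref{lem:key}, $\ip{\delta E}{v}\equiv0$, and hence $\ip{E}{\delta v}\equiv0$. Varying $\II(E,v)=0$ and $\II(\bar E,v)=0$ gives
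\[
\psi_\nu(E,v)\equiv a\ip{\delta\bar E}{v},\qquad
\psi_\nu(\bar E,v)\equiv-\lambda\ip{\delta\bar E}{v}.
\]
Thus $\psi_\nu(\lambda E+a\bar E,v)\equiv0$. Since $\xi(\lambda E+a\bar E)\ne0$, property~\eqref{eq:inj} gives $\psi_\nu(v)\equiv0$.

Next we vary $\II(v_1,v_1)+\II(v_2,v_2)=0$. Since $\ip{\delta v_i}{v_i}\equiv0$, we get $\psi_\nu(v_1,v_1)+\psi_\nu(v_2,v_2)\equiv0$. By Lemma~\ref{lem:sub},
\[
0=\xi(\nabla_{v_1}v_1+\nabla_{v_2}v_2)=-\tr B_\xi .
\]
As $\xi$ is the generic point of $P$, it follows that $\tr B_X=0$ for all $X\in H$. On the plane $U$, the traceless symmetric map $B_X$ commutes with $A$, so it is a multiple of $A$. But $\tr(AB_X)=0$ by~\eqref{eq:trB}. Hence $B_X=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:V} and~\ref{prop:B}, the splitting $\Delta^\perp=H\oplus U$ is parallel for the induced connection. If $\dim U=2$, rotation through a right angle in $U$ is parallel and anticommutes with the shape operators. Together with the complex structure on $H$, it gives alternative $(i)$.

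Suppose that $\dim U=3$. By Lemma~\ref{lem:transfer} we may pass to an open subset $M$ of a member of $\F$. We regard $H_x$ and $U_x$ as subspaces of $\R^N$. Since $B=0$ and $\II(H,V)=0$, the space $H_x$ is constant along the leaves of $V$.

Let $Z\in H\oplus\Delta$, $v\in U$ and $w\in\Delta$. Then $\nabla_vw\in V$, and Codazzi gives
\[
\II(\nabla_Zw,v)=\II(\nabla_vw,Z)=0.
\]
Hence $\nabla_Zw\perp U$. We already know that $\nabla_Zv\perp H$ and $\II(Z,v)=0$. So $U_x$ is constant along $H\oplus\Delta$, and $H\oplus\Delta$ is integrable. After shrinking $M$, every leaf of $V$ meets every leaf of $H\oplus\Delta$. Consequently the span $R\subset\R^N$ of all the $H_x$ is orthogonal to all the $U_x$.

For $X,X'\in\bar P$ we have $\nabla_XX'\in\bar P$ by Propositions~\ref{prop:H} and~\ref{prop:V}. The Euclidean derivative of $X'$ lies in $R\otimes\C$, so $\II(H,H)\subset R$. Let $\Pi_x$ be the orthogonal projection onto $T_xM$. Its derivative along $H\oplus\Delta$ takes values in $H+\II(H,H)\subset R$.

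Now let $e\in H_{x_0}$. The $R^\perp$-component of $\Pi_xe$ is constant on the leaves of $H\oplus\Delta$, and it vanishes on the leaf of $V$ through $x_0$. So it vanishes everywhere, and $\Pi_xR\subset R$ for all $x$. Therefore
\[
T_xM=(T_xM\cap R)\oplus(T_xM\cap R^\perp),
\]
and $M$ is locally a product $M_1\times M_2\subset R\times R^\perp$. The orthogonal complements of the nullities of the two factors are $H$ and $U$. This is alternative $(ii)$.
\end{proof}

\section{Examples}\label{sec:examples}

The examples in this section show that the exceptional families are not empty and that our bounds cannot be improved.

\begin{Example}\label{ex:hel}
For real constants $a,b\ne0$, consider the hypersurface
\[
M_0=\{x_0=a\arg z+b\arg w\}\subset\R\times\C^2.
\]
It is one of the minimal hypersurfaces obtained by superposing helicoids~\cite{Ho}. A screw motion takes any point of $M_0$ to one where $x_0=0$ and $z,w>0$. The symmetry $(x_0,z,w)\mapsto(-x_0,\bar z,\bar w)$ fixes such a point and reverses the normal, so $M_0$ is austere. The Hessian of $a\arg z+b\arg w$ is nondegenerate, so $M_0$ has rank four. By Proposition~\ref{prop:ctype}, it is nowhere of complex type.
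\end{Example}

\begin{Example}\label{ex:prod}
The complex hypersurfaces $Q\subset\C^{d+1}$ with nondegenerate Gauss map have rank $2d$ and form a family of generality $d$. The products $Q\times M_0$ have rank $2d+4$ and also form a family of generality $d$. Having even rank, they are not of the form $(ii)$ in Theorem~\ref{thm:main}. They are not of the form $(i)$ either. Indeed, the complex structure would preserve $TM_0$, which is the image of a shape operator, and $M_0$ would be of complex type.
\end{Example}

\begin{Example}\label{ex:hopf}
For $d=1$ there are also examples of rank $2d+4$ that are not products. We use the Hopf fibration $\pi\colon S^7\to S^4(1/2)$, as in the theory of isoparametric hypersurfaces~\cite{Mi}. Let $\Sigma\subset S^4(1/2)$ be a hypersurface with principal curvatures $a,-a,0$. Such hypersurfaces are the polars of minimal surfaces~\cite{DG1}, so they depend on functions of one variable.

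The shape operator of $\pi^{-1}(\Sigma)$ maps the vertical space isometrically onto the horizontal part of the tangent space. In suitable orthonormal bases it is therefore
\[
\begin{pmatrix}A_\Sigma&I\\ I&0\end{pmatrix},
\]
with characteristic polynomial $(t^2-1)\big((t^2-1)^2-a^2t^2\big)$. So the cones over the $\pi^{-1}(\Sigma)$ form an infinite-dimensional family of austere hypersurfaces of rank six in $\R^8$.
\end{Example}

\section{Classification results}\label{sec:classification}\label{sec:class}

We now remove the assumption of irreducibility and state our conclusions. Recall that a family of generality zero is covered by finitely many finite-dimensional families (Lemma~\ref{lem:finite}).

\begin{Theorem}\label{thm:general}
Let $\F$ be a family of austere $n$-folds in $\R^N$ of rank at most $r$. Then $d(\F)\le\lfloor r/2\rfloor$. If no member of $\F$ has a nonempty open subset of the form $(i)$ or $(ii)$ in Theorem~$\ref{thm:main}$, then
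\[
d(\F)\le\max\{0,\lfloor r/2\rfloor-2\}.
\]
In particular, such a family has generality zero if $r\le5$. For every $r$, both bounds are attained for suitable $n$ and $N$.
\end{Theorem}
\begin{proof}
By Lemma~\ref{lem:decomp}, $\F$ contains an irreducible family of the same generality $d$. If $d\ge1$, then $2d\le r$ by Theorem~\ref{thm:char}. Under the additional hypothesis, $2d+4\le r$ by Theorem~\ref{thm:main}. Sharpness follows from Example~\ref{ex:prod}.
\end{proof}

\begin{Theorem}\label{thm:four}
For each $N$, the austere $4$-folds in $\R^N$ that have rank greater than two and are nowhere K\"ahler form a family of generality zero.
\end{Theorem}
\begin{proof}
Alternative $(ii)$ requires dimension at least five. A $4$-fold of complex type and rank greater than two has $\Delta=0$, so it is K\"ahler. Now apply Theorem~\ref{thm:general} with $r=4$.
\end{proof}

We treat submanifolds of spheres by passing to their cones, which preserves both austerity and rank.

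\begin{Corollary}\label{cor:sphere}
Each of the following families has generality zero:
\begin{enumerate}
\item[$(a)$] the austere hypersurfaces of $\R^{n+1}$ or $S^{n+1}$ with exactly four nonzero principal curvatures, counted with multiplicity;
\item[$(b)$] the austere $4$-folds in $S^N$ of rank greater than two.
\end{enumerate}
\end{Corollary}
\begin{proof}
In both cases the rank is at most four, so we need only exclude complex type. For $(a)$ this is Proposition~\ref{prop:ctype}.

For $(b)$, suppose that the cone over $M$ is of complex type and has rank four. Its nullity is radial, so $M$ is K\"ahler with $\II(\tau,\bar\tau)=0$. Let $E_1,E_2$ be a unitary basis of $\tau$. The K\"ahler condition gives $\ip{R(E_1,E_2)\bar E_2}{\bar E_1}=0$, while the Gauss equation in the unit sphere gives the value $1$.
\end{proof}

Example~\ref{ex:hopf} shows that part $(a)$ fails for six nonzero principal curvatures. Without any bound on the rank, infinite-dimensional families still have a holomorphic origin.

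\begin{Theorem}\label{thm:fol}
Fix $n$ and $N$. Outside a family of generality zero, every austere $n$-fold in $\R^N$ has a nonempty open subset with a submersion $z=(z_1,\dots,z_k)$ to $\C^k$, for some $k\ge1$, such that
\[
\ip{\nabla z_a}{\nabla z_b}=0,\qquad \II(\nabla z_a,\nabla\bar z_b)=0\qquad\text{for all }a,b.
\]
\end{Theorem}
\begin{proof}
Suppose that the austere $n$-folds with no such open subset form a family of positive generality. Apply Theorem~\ref{thm:char} to an irreducible subfamily of positive generality. By Lemma~\ref{lem:transfer}, an open subset of some member carries a nonzero analytic isotropic subbundle $W$, with $W^\perp$ involutive and $\II(W,\bar W)=0$. By the holomorphic Frobenius theorem, $W$ is locally spanned by gradients $\nabla z_1,\dots,\nabla z_k$. Since $W\cap\bar W=0$, the map $z$ is a submersion. This is a contradiction.
\end{proof}

\begin{Remark}
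The proof gives no effective bound on the number or the dimensions of the exceptional families in Theorem~\ref{thm:four}. Listing them is what remains of Bryant's problem in dimension four. In particular, we do not know whether every austere hypersurface of rank four in $\R^5$ is locally congruent to one of those in Example~\ref{ex:hel}.
\end{Remark}

\appendix
\section{Appendix}

Here we record the facts from differential algebra and from the theory of filtered modules that were used above.

\subsection{Families and differential fields}

Let $\mathcal R$ be the ring of real polynomials in $x$, $u$ and the derivatives of $u$. Let $I(\F)\subset\mathcal R$ be the radical differential ideal of polynomials that vanish identically on every member of $\F$. The ideal of a single member is prime, by analyticity.

We use the Ritt--Raudenbush theorem~\cite{Ko}. It states that the radical differential ideals of $\mathcal R$ satisfy the ascending chain condition, and that each is a finite intersection of prime differential ideals.

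\begin{Lemma}\label{lem:decomp}
Every family is a finite union of irreducible families, and its generality is the largest of theirs.
\end{Lemma}
\begin{proof}
Write $I(\F)=\mathfrak q_1\cap\dots\cap\mathfrak q_t$ irredundantly, and let $\F_i$ consist of the members annihilated by $\mathfrak q_i$. Then $\F=\bigcup\F_i$, so $\mathfrak q_i$ contains some $I(\F_j)$, which in turn contains $\mathfrak q_j$. Hence $j=i$ and $I(\F_i)=\mathfrak q_i$. The function $h(\ell)$ for $\F$ is the maximum of those for the $\F_i$.
\end{proof}

For irreducible $\F$, let $K_0$ be the fraction field of $\mathcal R/I(\F)$. Its derivations extend uniquely to any algebraic extension.

\begin{Lemma}\label{lem:transfer}
There is a real closed algebraic extension $K$ of $K_0$ with the following property. Any finite subset of $K$ is represented by real analytic functions on a nonempty open subset of some member of $\F$. All polynomial relations among these elements, $x$, $u$ and their derivatives are preserved, and the nonzero elements of the subset are represented by nowhere vanishing functions.
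\end{Lemma}
\begin{proof}
Let $\Sigma$ be the set of pairs consisting of a member of $\F$ and a point on it. Since $I(\F)$ is prime, the subsets $\{Q\ne0\}\subset\Sigma$ with $Q\notin I(\F)$ have the finite intersection property. Choose an ultrafilter containing them. Evaluation embeds $K_0$ in the corresponding ultrapower of $\R$, which is real closed. Let $K$ be the algebraic closure of $K_0$ in that ultrapower.

A finite subset of $K$ lies in a simple extension $K_0(\theta)$. At almost every point of $\Sigma$ the relevant denominators and the discriminant are nonzero, and $\theta$ is represented by a simple real root of its minimal polynomial. Fix such a point, and continue this root analytically along the member. Substitution is then a ring homomorphism that commutes with the derivations. To ensure the last assertion, include in the finite subset the inverses of its nonzero elements.
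\end{proof}

\begin{Lemma}\label{lem:finite}
Let $\F$ have generality zero. Then there are finitely many systems of the form
\[
\partial^\alpha u=F_\alpha(j^\ell u)\qquad\text{for all }|\alpha|=\ell+1,
\]
with the $F_\alpha$ rational, such that each member of $\F$ solves one of them on a dense open set where the denominators are nonzero. A solution of such a system is determined by its $\ell$-jet at one point of that set.
\end{Lemma}
\begin{proof}
We may assume that $\F$ is irreducible. Since $h$ is bounded, for some $\ell$ the derivatives of order $\ell$ are algebraic in $K_0$ over those of lower order. Differentiating their minimal polynomials gives a system of the stated form, with a common denominator $Q\notin I(\F)$. The members on which $Q$ vanishes identically form a family of generality zero with a strictly larger ideal. We conclude by Noetherian induction.
\end{proof}

\subsection{The linearization module}\label{app:lin}

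Let $\F$ be irreducible. The derivations act on the K\"ahler differentials $\Omega$ of $K_c/\C(x)$ in the unique way that commutes with the universal derivation~\cite{Jo}. The part $\Omega_\ell$ of order at most $\ell$ is spanned by the differentials of the $\partial^\alpha u$ with $|\alpha|\le\ell$. This is the filtration of Section~\ref{sec:char}, since the differential of $u$ and the normal variation $\psi$ are related by an invertible matrix.

In characteristic zero, transcendence degree equals the dimension of the span of the differentials. Hence $h(\ell)=n+\dim\Omega_\ell$. By Hilbert's theorem this is eventually a polynomial, whose degree is the dimension of the support of $\gr\Omega$.

The two results below apply to a filtered $\mathbb Q$-algebra $D$ with $\gr D$ commutative and Noetherian, and to a $D$-module $\Omega$ with a good filtration. Let $\p$ be a minimal prime of the support of $\gr\Omega$.

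\begin{Theorem}[Gabber~\cite{Ga}]
The radical of the annihilator of $\gr\Omega$ is closed under Poisson brackets.
\end{Theorem}

The same is then true of $\p$. To see this, choose $s\notin\p$ lying in all the other minimal primes. For $f,g\in\p$ we have $\{sf,sg\}\in\p$, and this bracket equals $s^2\{f,g\}$ modulo $\p$.

\begin{Theorem}[Microlocalization~\cite{AVV,vdE}]
There are a filtered $D$-module $\M=\bigcup_{s\in\mathbb Z}\M_s$ and a filtered $D$-linear map $\Omega\to\M$ that identify $\gr\M$ with the localization of $\gr\Omega$ at the homogeneous elements outside $\p$.
\end{Theorem}

This gives~\eqref{eq:inj}. Moreover, $\gr\M\otimes L\ne0$ by Nakayama's lemma, because $\p$ belongs to the support of $\gr\Omega$.

\end{document}
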